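\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\MO}{\overline{\mathcal M}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On double Hurwitz cycles in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Double Hurwitz cycles are classes in the Chow ring of $\MO_{g,n}$ that
interpolate between the double ramification cycle and the double Hurwitz
number. They depend piecewise polynomially on the ramification data. For every
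genus, every dimension and every pluricanonical twist, we express the
difference of the polynomials of two neighboring chambers as a sum, with
positive coefficients, of gluings of two smaller chamber polynomials. This
extends the formula of Shadrin, Shapiro and Vainshtein, whose version for
cycles was known in genus zero. We also compare two arbitrary chambers, and
recover all lower order terms of the polynomials from leading terms. The lower
degree bound of Goulden, Jackson and Vakil, which holds for double Hurwitz
numbers, is shown to fail for cycles.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $x=(x_1,\dots,x_n)$ be nonzero integers with sum zero. The \emph{double
Hurwitz number} $h^g(x)$ counts connected genus $g$ covers of $\mathbb{CP}^1$
that have labelled zeros and poles of orders prescribed by $x$, and
$r=2g-2+n$ further simple branch points in fixed positions. Covers are weighted
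by the inverse orders of their automorphism groups. For a sequence $a$ and a
set of indices $K$, we write $a_K$ for the sum and $a(K)$ for the subsequence of
the $a_i$, $i\in K$. The complement of $K$ is $\bar K$.

Goulden, Jackson and Vakil \cite{GJV} proved that $h^g(x)$ is piecewise
polynomial. Shadrin, Shapiro and Vainshtein \cite{SSV} showed that for $g=0$
the walls are the hyperplanes $x_I=0$, and that the jump across such a wall is
\begin{equation}\label{ssv}
\binom{n-2}{|I|-1}\,x_I\;h^0(x(I),-x_I)\;h^0(x(\bar I),x_I),
\end{equation}
where the last two factors stand for suitable chamber polynomials.

For numbers, \eqref{ssv} has two extensions to higher genus. The formula of
Cavalieri, Johnson and Markwig \cite{CJM2} is an alternating sum of triple
products, in which the middle factor counts disconnected covers. Johnson's
formula \cite{Jo} is a product of two generating series and a ratio of
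hyperbolic sines, and its proof uses the infinite wedge. Johnson also proved the
conjecture of \cite{GJV} that all terms of the chamber polynomials have degrees
between $2g-3+n$ and $4g-3+n$. Both wall-crossing formulas have been carried
over to the pluricanonical, or \emph{leaky}, Hurwitz numbers of \cite{CMR} and
their versions with completed cycles, see \cite{HK} and \cite{AKL}.

If only some of the simple branch points are fixed, one gets a cycle in
$\MO_{g,n}$ instead of a number. Bertram, Cavalieri and Markwig \cite{BCM} asked
how much of the above structure survives for such cycles, and answered the
question for $g=0$. Cavalieri, Markwig and Schmitt \cite{CMS1} studied the
integrals of $\psi$-classes over the leaky cycles. They proved piecewise
polynomiality in every genus and a wall-crossing formula in genus zero.

In this note we solve the wall-crossing problem for the cycles themselves, in
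every genus and for every twist. We first fix the notation. Let $n\ge1$, and let
$\rho=(\rho_1,\dots,\rho_s)$ be a sequence of positive integers with sum
$r=2g-2+n$. The \emph{leak} of $x\in\R^n$ is $k=k(x)=(x_1+\dots+x_n)/r$. We call
$x$ \emph{integral} if $x\in\Z^n$ and $k\in\Z$. For such $x$, let
$\DR_g(x)\in A^g(\MO_{g,n})$ be the double ramification cycle of the condition
$\mathcal O(\sum x_ip_i)\simeq\omega_{\log}^{\otimes k}$, see \cite{JPPZ,BMP}.
Chow groups have rational coefficients.

A \emph{$\rho$-graph} is a connected stable graph $\Gamma$ of genus $g$ with $n$
legs, without loops, and with vertex set $[1,s]$, in which the genus $g_v$ and
the valence $n_v$ of each vertex $v$ satisfy $2g_v-2+n_v=\rho_v$. Every edge is
directed from its smaller end to its larger end. The group $\Aut\Gamma$ consists
of the permutations of parallel edges. Let $I_v$ be the set of legs at $v$, and
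let $\gl_\Gamma:\prod_v\MO_{g_v,n_v}\to\MO_{g,n}$ be the gluing map. Given
weights $w_e$ on the edges, let $w^v$ be the list formed by $w_e$ for the edges
entering $v$ and $-w_e$ for the edges leaving $v$. A \emph{positive flow} is a
choice of positive integer weights such that the entries of $(x(I_v),w^v)$ sum
to $k\rho_v$ for every $v$. The \emph{double Hurwitz cycle} of type $\rho$ is
\begin{equation}\label{def}
H^\rho(x)=\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_w\prod_ew_e\cdot
\gl_{\Gamma*}\prod_{v=1}^s\DR_{g_v}(x(I_v),w^v),
\end{equation}
where the sums are over $\rho$-graphs and their positive flows. It has dimension
$r-s$. The genus is determined by $\rho$ and the number of arguments. Terms for
which it is not a nonnegative integer are omitted from all formulas.

All the cycles mentioned above are combinations of these. By the splitting
formula of \cite{CMS1}, the sum of $H^\rho(x)$ over all $\rho$ of length $s$ is
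the pushforward of the logarithmic double ramification cycle multiplied by the
branch class of codimension $s-1$. For $g=k=0$, the same sum with weights
$\rho_1\cdots\rho_s$ is the cycle of \cite{BCM}. For $k=0$ and
$\rho=(1,\dots,1)$, the degree of $H^\rho(x)$ is $h^g(x)$, see \cite{CJM1}.

A \emph{resonance} is a hyperplane
$$
\delta_{I,a}(x):=x_I-a\,k(x)=0,\qquad I\subseteq[1,n],\quad a\in[1,r-1].
$$
The resonances divide $\R^n$ into open \emph{chambers}. The coefficients of
$\delta_{I,a}$ are $1-a/r$ on $I$ and $-a/r$ on $\bar I$. Hence, for $I$ proper
and nonempty, the resonance determines $(I,a)$ up to replacement by
$(\bar I,r-a)$.

\begin{theorem}\label{t1}
For every chamber $C$ there is a unique polynomial $P^\rho_C$, with tautological
classes as coefficients, that equals $H^\rho$ at all integral points of the
closure of $C$. Its terms have degrees at most $2g+s-1$ and congruent to $s-1$
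modulo $2$. For $s>1$ it has no constant term.
\end{theorem}

This is the expected refinement of the polynomiality results in
\cite{CJM2,CMS1}. As in \cite{SSV}, we write $P^\rho_y$ for the polynomial of the
chamber containing a reference point $y$. A subscript $y(I),0$ means that $y(I)$
is padded with zeros to the required length. The symbol $\boxtimes$ denotes the
pushforward under the map that glues the last $p$ marked points of one curve to
the last $p$ marked points of another.

\begin{theorem}\label{t2}
Let $I$ be proper and nonempty. Let chambers $C$ and $C'$ share a facet on the
resonance $\delta=\delta_{I,a}=0$, with $\delta>0$ on $C$, and let $y$ be a point
of this facet lying on no other resonance. Then, for every integral $x$ with
$\delta(x)>0$,
\begin{multline*}
P^\rho_C(x)-P^\rho_{C'}(x)=\sum_{\substack{S\subset[1,s]\\ \rho_S=a}}\;
\sum_{p\ge1}\;\sum_{\substack{w\in\Z_{>0}^p\\ w_1+\dots+w_p=\delta(x)}}
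\frac{w_1\cdots w_p}{p!}\times\\
P^{\rho(S)}_{y(I),0}(x(I),-w)\boxtimes
P^{\rho(\bar S)}_{y(\bar I),0}(x(\bar I),w).
\end{multline*}
\end{theorem}

Covers of $\mathbb{CP}^1$ correspond to the hyperplane $k=0$. It is divided into
\emph{classical chambers} by the walls $x_I=0$, with $I$ proper and nonempty.
Each classical chamber $C$ lies in the closure of a chamber, so it has its own
polynomial, again denoted $P^\rho_C$. Let $y$ be a point with $k(y)=0$ that lies
on the wall $x_I=0$ and on no other wall. We denote by $y^I$ the point obtained
from $y(I)$ by appending $p$ coordinates equal to $-\varepsilon$ and adding
$p\varepsilon$ to one of the old coordinates. For small $\varepsilon>0$ it
determines a classical chamber.

\begin{theorem}\label{t3}
Let $C$ and $C'$ be the two classical chambers adjacent to $y$, with $x_I>0$ on
$C$. Then, for every $x\in\Z^n$ with $k(x)=0$ and $x_I>0$,
\begin{multline*}
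P^\rho_C(x)-P^\rho_{C'}(x)=\sum_{\varnothing\ne S\subsetneq[1,s]}\;
\sum_{p\ge1}\;\sum_{\substack{w\in\Z_{>0}^p\\ w_1+\dots+w_p=x_I}}
\frac{w_1\cdots w_p}{p!}\times\\
P^{\rho(S)}_{y^I}(x(I),-w)\boxtimes P^{\rho(\bar S)}_{y^{\bar I}}(x(\bar I),w).
\end{multline*}
\end{theorem}

\begin{remark}
The new coordinates are negative in \emph{both} reference points, so the second
polynomial is evaluated outside its chamber. With this choice, the signs and the
disconnected third factor of \cite{CJM2} are not needed.
\end{remark}

The next result removes the assumption that the chambers are neighbors. Note
that a type with a single part needs no reference point, since its polynomial is
$\DR$ in every chamber.

\begin{theorem}\label{t4}
Let the coordinates of $y\in\R^n$ be linearly independent over $\Q$. Then, for
every integral $x\in\R^n$,
$$
H^\rho(x)=\sum_{S_1,\dots,S_l}\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_w\prod_ew_e\cdot
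\gl_{\Gamma*}\prod_{j=1}^lP^{\rho(S_j)}_{y(I_j),0}(x(I_j),w^j).
$$
The sums are over ordered partitions of $[1,s]$ into nonempty parts, over
$(\rho_{S_1},\dots,\rho_{S_l})$-graphs $\Gamma$, and over positive flows on
$\Gamma$, subject to two conditions:
\begin{enumerate}
\item[(i)] the numbers $y_{I_j}/\rho_{S_j}$ weakly increase with $j$;
\item[(ii)] the parts $S_j$ with $I_j=\varnothing$ are singletons, listed in
increasing order.
\end{enumerate}
\end{theorem}

The term with $l=1$ is $P^\rho_y(x)$. Thus, for arbitrary chambers $C\ni x$ and
$C'\ni y$, the remaining terms give $P^\rho_C(x)-P^\rho_{C'}(x)$, and no path
between the chambers has to be chosen.

Finally, we describe the lower order terms. Let $\wt P^\rho_y$ be the homogeneous
part of $P^\rho_y$ of degree $2g+s-1$. Let $j_m:\MO_{g-m,n+2m}\to\MO_{g,n}$ glue
the last $m$ pairs of marked points. Let $Z_u$ be the linear operator that
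replaces a monomial $\prod u_i^{c_i}$, with all $c_i\ge1$, by $\prod\zeta(-c_i)$.

\begin{theorem}\label{t5}
For every $y$ lying in a chamber,
$$
P^\rho_y(x)=\sum_{m=0}^g\frac1{2^mm!}\,j_{m*}Z_u\Big[u_1\cdots u_m\,
\wt P^\rho_{y,0}(x,u_1,-u_1,\dots,u_m,-u_m)\Big].
$$
\end{theorem}

The case $s=1$ is a theorem of Bae, Molcho and Pixton \cite{BMP}, which we use.
For double Hurwitz numbers, an expression of the lower terms through the leading
ones is given in \cite{Jo}.

For cycles, the lower bound conjectured in \cite{GJV} would say that $P^\rho_C$
has no terms of degree less than $s-1$. By Theorem~\ref{t1} this is true for
$s\le3$. We show in Proposition~\ref{counter} that it is false for $s=4$, already
for $g=1$ and $k=0$. Section~2 also contains the numerical form of the
wall-crossing formulas and a closed formula in genus zero. The theorems are
proved in Section~3.

The combinatorial tools of the proofs are Paradan's jump and decomposition
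formulas for partition functions \cite{Pa}, see also \cite{BoV,BeV,SV}, and the
Euler--Maclaurin formula of \cite{KP}. We include proofs of the versions that we
need. All our cycles are virtual. We do not treat the actual closures of Hurwitz
loci, and we do not claim that every resonance gives a nonzero jump for
every~$\rho$.

\section{Computations}

\subsection{Numbers and descendants}
Let $d=(d_1,\dots,d_n)$ be nonnegative integers with $s=r-\sum d_i\ge1$. The
leaky descendant invariant of \cite{CMS1} is the integral of
$\prod\psi_i^{d_i}$ over the sum of all $H^\rho(x)$ with $\rho$ of length $s$.
Denote its chamber polynomials by $Q^{g,d}_C$. For $s\le0$ we set them equal to
zero. New marked points receive the exponent zero.

\begin{corollary}\label{desc}
In the setting of Theorem~\ref{t2},
\begin{multline*}
Q^{g,d}_C(x)-Q^{g,d}_{C'}(x)=\binom{s}{a-d_I}\sum_{g_1,g_2,p}\;
\sum_{w_1+\dots+w_p=\delta(x)}\frac{w_1\cdots w_p}{p!}\times\\
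Q^{g_1,d(I)}_{y(I),0}(x(I),-w)\,Q^{g_2,d(\bar I)}_{y(\bar I),0}(x(\bar I),w),
\end{multline*}
where $w\in\Z^p_{>0}$, $g_1+g_2+p-1=g$ and $2g_1-2+|I|+p=a$. In the setting of
Theorem~\ref{t3}, the jump is the sum of these expressions over $a\in[1,r-1]$,
with the reference points $y^I$ and $y^{\bar I}$.
\end{corollary}

\begin{proof}
The classes $\psi_i$ are preserved by pullback under gluing maps. For dimension
reasons, only the sets $S$ with $|S|=a-d_I$ contribute. For each of them,
$\rho(S)$ and $\rho(\bar S)$ vary independently.
\end{proof}

For $g=0$ one has $p=1$. We then recover the wall-crossing formula of
\cite{CMS1} and, for $k=0$ and $d=0$, formula \eqref{ssv}.

\begin{example}
Let $g=1$, $k=0$, $d=0$, $y=(1,-1,0)$ and $I=\{3\}$. By the one-part formula of
\cite{GJV},
$$
Q_{C'}=\tfrac14x_1^2(x_2^2+x_3^2-1),\qquad Q_C=\tfrac14x_2^2(x_1^2+x_3^2-1).
$$
Corollary~\ref{desc} has two terms, with $p=1$ and $p=2$:
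$$
3\cdot x_3\cdot\frac{x_3^3-x_3}{12}
+3\sum_{w_1+w_2=x_3}\frac{w_1w_2}2\cdot2x_1=\tfrac14(x_3^3-x_3)(2x_1+x_3).
$$
This agrees with $Q_C-Q_{C'}$. The factor $2x_1$ is the polynomial selected by
$y^{\bar I}$, whereas the actual number $h^0(x_1,x_2,w_1,w_2)$ is $-2x_2$.
\end{example}

\subsection{A closed formula in genus zero}
Apply Theorem~\ref{t4} with $y_1\gg y_2\gg\dots\gg y_n>0$ and $k(x)\ge0$. By
(i), vertices without legs would come first. The first vertex has only outgoing
edges, so it cannot be legless when $k\ge0$. Hence every vertex has a leg, and
the vertices are ordered by decreasing $\min I_j$.

Each reference point lies in the \emph{totally negative} chamber, where
$\delta_{J,b}<0$ whenever $J$ does not contain the leg $\min I_j$. In genus zero,
with $N$ marked points of which the first is the distinguished one, the leaky
Hurwitz number in this chamber equals $(N-2)!\prod_{i=1}^{N-3}(x_1-ik/2)$, see
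\cite[Theorem~1]{CMS2}. There are $r!/\prod_v(n_v-2)!$ ordered partitions with
the required sizes of parts. We obtain the following.

\begin{corollary}
For every integral $x$ with $k\ge0$, the leaky double Hurwitz number of genus
zero equals
$$
(n-2)!\sum_T\prod_e\max(w_e,0)\prod_v\prod_{i=1}^{n_v-3}
\Big(x_{\min I_v}-\frac{ik}2\Big).
$$
The sum is over stable trees with $n$ legs having a leg at every vertex. Each edge
$e$ is directed towards the end with the smaller $\min I_v$, and
$w_e=x_J-k(|J|-1)$, where $J$ is the set of legs on the side of its tail.
\end{corollary}

For $k=0$ and $x=(\mu_1,\mu_2,-\nu)$ this is the two-part formula of \cite{SSV}.

\subsection{Failure of the lower degree bound}
Let $g=1$, $n=6$, $k=0$, and let $C$ be the classical chamber
$x_2,\dots,x_6<0$. Let $P$ be the sum of $P^\rho_C$ over all $\rho$ of length
$4$. Let $\Delta\in A^2(\MO_{1,6})$ be the class of the stratum whose general
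curve has two rational components that meet twice and carry the marked points
$J=\{1,2,3\}$ and $\bar J$.

\begin{proposition}\label{counter}
The linear part of the polynomial $\int\Delta\cdot P$ is $-x_1/5$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t5}, the linear part $\Lambda$ of $P$ is $\frac12\zeta(-3)\,j_{1*}$
applied to the coefficient of $u^2$ in the corresponding genus zero polynomial at
$\hat x=(x,u,-u)$. Here $\zeta(-3)=1/120$. The reference point is totally
negative, so this polynomial is
$$
\sum_To(T)\prod_e(-\hat x_{J_e})\,[T].
$$
The sum is over stable trees with four vertices, rooted at leg $1$. The set $J_e$
consists of the legs that $e$ separates from the root, and $o(T)$ counts the
orderings of the vertices that increase away from the root. A tree contributes to
$u^2$ only if gluing its two new legs produces a cycle of length $3$ or $4$. Each
edge of this cycle can be cut, with two labellings of the new legs, which cancels
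the factor $\frac12$.

Consider a triangle with vertices $t,a,b$, where $t$ is nearest to the root.
Cutting $ab$ gives $u^2$ with a minus sign, and cutting $ta$ or $tb$ gives a plus
sign. The orderings of the first tree are the disjoint union of those of the other
two. The edge outside the triangle has the same weight in all three trees. So the
total contribution is zero.

Consider a square $W$. Let $\alpha,\beta,\gamma$ be the values of $-x_{I_v}$ at the
three nonroot vertices, in cyclic order. The four cuts give
$$
(\alpha+2\beta+3\gamma)+(3\alpha+2\beta+\gamma)+3(\gamma-\alpha-2\beta)
+3(\alpha-\gamma-2\beta)=4(\alpha+\gamma-2\beta).
$$
Therefore $\Lambda=\frac1{30}\sum_W\ell_W[W]$, where $\ell_W=\alpha+\gamma-2\beta$.

Fix a partition of the legs into four parts. The forms $\ell_W$ of its three
cyclic orders sum to zero. Interchanging two adjacent vertices with one leg each
does not change $[W]$, since all points of $\MO_{0,4}$ are rationally equivalent.
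Hence partitions of type $(3,1,1,1)$ contribute zero. A partition with parts
$A=\{a,a'\}$, $B=\{b,b'\}$, $\{c\}$, $\{d\}$ contributes
$\frac1{30}\ell_{W'}([W']-[W''])$, where $W'$ and $W''$ have the cyclic orders
$(A,c,B,d)$ and $(A,B,c,d)$.

Both strata are images of $\MO_{0,4}\times\MO_{0,4}$. By the excess intersection
formula \cite[Appendix~A]{GP}, $\Delta\cdot[W]$ is a sum over pairs of nodes
separating $J$ from $\bar J$. Each node is either an edge of $W$, which contributes
$-\psi-\psi'$, or a new node splitting a vertex with two legs, which contributes a
point of the corresponding $\MO_{0,4}$. Up to symmetry and complementation there
are three positions of $J$:
$$
\begin{array}{c|ccc}
J&\{a,b,c\}&\{a,b,b'\}&\{a,a',c\}\\ \hline
\Delta\cdot[W']&1&0&1\\
\Delta\cdot[W'']&0&-1&0
\end{array}
$$
The difference is always $1$. So $\int\Delta\cdot\Lambda=\frac1{30}\sum\ell_{W'}$,
where the sum is over the $45$ partitions of type $(2,2,1,1)$. This sum is
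symmetric in $x_2,\dots,x_6$, so it is a multiple of $x_1$. Evaluate it at
$x=(5,-1,\dots,-1)$. The $30$ partitions with leg $1$ in a pair give $-2$ each, and
the other $15$ give $2$ each. Thus $\sum\ell_{W'}=-6x_1$.
\end{proof}

With the weights $\rho_1\cdots\rho_4$ of \cite{BCM}, the same computation gives
$-4x_1/5$.

\section{Proofs}

\subsection{Double ramification cycles}
We use the following known facts. The class $\DR_g(x)$ is equivariant under
permutations of the marked points. It is an even polynomial in $x\in\R^n$ of degree
at most $2g$ with tautological coefficients, see \cite{Pi,Sp} and
\cite[Section~6]{BMP}. If $\wt\DR_g$ is its part of degree $2g$, then the
codimension $g$ part of \cite[Theorem~6.1]{BMP} gives
\begin{equation}\label{bmp}
\DR_g(x)=\sum_{m=0}^g\frac1{2^mm!}\,j_{m*}Z_u\Big[u_1\cdots u_m\,
\wt\DR_{g-m}(x,u_1,-u_1,\dots,u_m,-u_m)\Big].
\end{equation}

\subsection{Sums over flows}
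Let $G=(V,E)$ be a connected directed graph without loops or directed cycles. For
$w\in\R^E$, let $(\partial w)_v$ be the total weight leaving $v$ minus the total
weight entering $v$. Put $L=\{\xi\in\R^V:\xi_V=0\}$. We call $\eta\in L$
\emph{generic} if $\eta_B\ne0$ for all proper nonempty $B\subset V$. The
\emph{cell} of $\eta$ is the set of points of $L$ at which all these sums have the
same signs as at $\eta$.

For a spanning tree $T$, let $w^T(\xi)$ be the unique solution of $\partial w=\xi$
supported on $T$. Its value on $e\in T$ is $\xi_B$, where $B$ is the component of
$T\setminus e$ containing the tail of $e$. We call $T$ \emph{$\eta$-positive} if
$w^T(\eta)$ is positive on $T$. For $e\notin T$, let $c^T_e$ be the solution of
$\partial w=0$ supported on $T\cup e$ and equal to $1$ on $e$. For generic $\eta$
and any $\xi\in L$, define
$$
F^\eta_G(\xi;z)=\sum_T\frac{\exp\langle z,w^T(\xi)\rangle}
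{\prod_{e\notin T}(1-\exp\langle z,c^T_e\rangle)},\qquad
\wt F^\eta_G(\xi;z)=\sum_T\frac{\exp\langle z,w^T(\xi)\rangle}
{\prod_{e\notin T}(-\langle z,c^T_e\rangle)},
$$
where $z\in\mathbb C^E$ and both sums are over $\eta$-positive trees.

\begin{lemma}\label{series}
Both functions are power series in $z$ whose coefficients are polynomials in $\xi$.
\end{lemma}

\begin{proof}
Let $\xi$ be an integer point in the cell of $\eta$. The polytope
$\{w\ge0:\partial w=\xi\}$ is bounded, since $G$ has no directed cycles. Its
vertices are the points $w^T(\xi)$ for the $\eta$-positive trees. The tangent cone
at $w^T(\xi)$ is spanned by the vectors $c^T_e$, which form a basis of the lattice
$\Z^E\cap\ker\partial$. Brion's theorem \cite{Br} states that the sum of
$\exp\langle z,w\rangle$ over the lattice points of a lattice polytope is the sum of
the corresponding meromorphic functions for the tangent cones at its vertices, and
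that the same holds for integrals. Hence $F^\eta_G$ and $\wt F^\eta_G$ are this sum
and this integral, and so they are entire in $z$.

For arbitrary $\xi$, each homogeneous component in $z$ is a polynomial in $\xi$ whose
coefficients are rational functions of $z$. It is a polynomial in $z$ for a Zariski
dense set of $\xi$. Therefore all its coefficients are polynomials in $z$.
\end{proof}

For a polynomial $f$ on $\R^E$, possibly vector-valued, we define polynomials in
$\xi$ by
$$
\Sigma^\eta_G(f;\xi)=f(\partial/\partial z)F^\eta_G(\xi;z)\big|_{z=0},\qquad
\wt\Sigma^\eta_G(f;\xi)=f(\partial/\partial z)\wt F^\eta_G(\xi;z)\big|_{z=0}.
$$
If $f$ is homogeneous of degree $N$, then $\wt\Sigma^\eta_G(f;\xi)$ is homogeneous of
degree $N+h^1(G)$, where $h^1(G)=|E|-|V|+1$. From now on $f$ is \emph{divisible by
$\prod_ew_e$}. We write $f(u,\cdot)$ for $f$ with some of its variables set equal
to $u$.

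\begin{lemma}\label{em}
One has
$$
\Sigma^\eta_G(f;\xi)=\sum_DZ_u\,\wt\Sigma^\eta_{G\setminus D}
\big(f(u,\cdot);\xi-\partial u\big),
$$
where the sum is over $D\subseteq E$ such that $G\setminus D$ is connected, and
$u=(u_e)_{e\in D}$.
\end{lemma}

\begin{proof}
Extend $Z_u$ to all monomials by the rule $u_e^0\mapsto\frac12$. Then
$$
\frac1{1-\exp t}=-\frac1t+\frac12+\sum_{c\ge1}\zeta(-c)\frac{t^c}{c!}
=-\frac1t+Z_u\exp(ut).
$$
Substitute this into every factor of $F^\eta_G$, and let $D$ be the set of edges for
which the second summand is chosen. Since
$w^T(\xi)+\sum_{e\in D}u_ec^T_e=u+w^T(\xi-\partial u)$, we get
$$
F^\eta_G(\xi;z)=\sum_DZ_u\big[\exp\langle z,u\rangle\,
\wt F^\eta_{G\setminus D}(\xi-\partial u;z)\big].
$$
Now apply $f(\partial/\partial z)$. The extension of $Z_u$ plays no role in the
result, since $f(u,\cdot)$ is divisible by every $u_e$.
\end{proof}

\subsection{Changing the reference point}
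A \emph{block} is a nonempty set $B\subseteq V$ whose induced subgraph $G[B]$ is
connected. Let $\pi=(B_1,\dots,B_l)$ be an ordered partition of $V$ into blocks, each
equipped with a vector $\eta^j$ that is generic for $G[B_j]$. Let $K$ be the set of
edges joining different blocks. For $e\in K$, put $\tau_e=1$ if $e$ goes from an
earlier block to a later one, and $\tau_e=-1$ otherwise. For an integer point
$\xi\in L$, define
\begin{equation}\label{block}
\Sigma_\pi(f;\xi)=\Big(\prod_{e\in K}\tau_e\Big)\sum_u
\Big(\prod_{j=1}^l\Sigma^{\eta^j}_{G[B_j]}\Big)\big(f(u,\cdot);\xi-\partial u\big).
\end{equation}
The sum is over the finitely many $u\in\Z^K$ with $\tau_eu_e>0$ for all $e$ and
$(\xi-\partial u)_{B_j}=0$ for all $j$. The $j$th operator acts on the variables of
the edges inside $B_j$, and uses the restriction of $\xi-\partial u$ to $B_j$.

\begin{lemma}\label{jump}
Let $\eta^0\in L$ lie on the hyperplane $\eta_B=0$ and on no other hyperplane of this
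form. Let $\eta^\pm$ be nearby points with $\pm\eta^\pm_B>0$. If $B$ or $\bar B$ is not
a block, then $\Sigma^{\eta^+}_G=\Sigma^{\eta^-}_G$. Otherwise, equip $B$ and $\bar B$
with the restrictions of $\eta^0$. Then, for every integer point $\xi\in L$,
$$
\Sigma^{\eta^+}_G(f;\xi)-\Sigma^{\eta^-}_G(f;\xi)
=\Sigma_{(B,\bar B)}(f;\xi)-\Sigma_{(\bar B,B)}(f;\xi).
$$
\end{lemma}

\begin{proof}
Define $K$ and $\tau_e$ for the order $(B,\bar B)$. A tree is positive for exactly one
of $\eta^\pm$ if and only if it has the form $T=T_1\cup e\cup T_2$, where $e\in K$ and
$T_1$, $T_2$ are spanning trees of $G[B]$, $G[\bar B]$ that are positive for the
restrictions of $\eta^0$. Such a tree enters $F^{\eta^+}_G-F^{\eta^-}_G$ with the sign
$\tau_e$. This proves the first claim.

Put $p=|K|$ and $N=\xi_B$, and let $q$ be the number of edges with $\tau_e=-1$.
Interchanging $B$ and $\bar B$ changes the signs of both sides of the formula. So we may
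assume that $N\ge0$, and that $q<p$ if $N=0$. Then $N-q>-p$ and
$\Sigma_{(\bar B,B)}(f;\xi)=0$.

Fix $T_1$ and $T_2$. For $t\in\R^K$ with $\sum t_e=N$, let $w(t)$ be the solution of
$\partial w=\xi$ that is supported on $T_1\cup K\cup T_2$ and equals $\tau_et_e$ on
$e\in K$. It is affine in $t$, so
$$
\exp\langle z,w(t)\rangle=A\prod_{e\in K}b_e^{t_e},
$$
where $A$ and $b_e$ are exponentials of linear forms in $z$. For $T=T_1\cup e\cup T_2$
the numerator in $F_G$ is $Ab_e^N$, and
$\exp\langle z,c^T_{e'}\rangle=(b_{e'}/b_e)^{\tau_{e'}}$ for $e'\in K\setminus e$. The
edges inside $B$ and $\bar B$ give the denominators of $T_1$ and $T_2$. Apart from these
denominators, the $p$ trees contribute
$$
\sum_{e\in K}\frac{\tau_eAb_e^N}{\prod_{e'\ne e}(1-(b_{e'}/b_e)^{\tau_{e'}})}
=(-1)^qA\Big(\prod_{\tau_e=-1}b_e\Big)
\sum_{e\in K}\frac{b_e^{N-q}}{\prod_{e'\ne e}(1-b_{e'}/b_e)}.
$$
By Lagrange interpolation, the last sum is the complete symmetric polynomial of degree
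$N-q$ in the $b_e$ if $N-q\ge0$, and is zero if $-p<N-q<0$. So the whole expression
equals $(-1)^q\sum_t\exp\langle z,w(t)\rangle$. Here $t$ runs over nonnegative integer
vectors with sum $N$ such that $t_e\ge1$ whenever $\tau_e=-1$.

Put $u_e=\tau_et_e$ and sum over $T_1$ and $T_2$. We obtain
$$
F^{\eta^+}_G-F^{\eta^-}_G=(-1)^q\sum_u\exp\langle z,u\rangle\,
F^{\eta^0}_{G[B]}(\xi-\partial u;z)\,F^{\eta^0}_{G[\bar B]}(\xi-\partial u;z).
$$
The operator $f(\partial/\partial z)$ annihilates the terms in which some $u_e$
vanishes. The other terms give $\Sigma_{(B,\bar B)}(f;\xi)$.
\end{proof}

Now fix positive numbers $\rho_v$, $v\in V$. For $\eta\in\R^V$, the \emph{slope} of a
nonempty set $B$ is $\sigma(B)=\eta_B/\rho_B$. Put
$\eta^B=(\eta_v-\sigma(B)\rho_v)_{v\in B}$. If $B=B'\sqcup B''$ with both parts
nonempty, then $(\eta^B)_{B'}$ has the sign of $\sigma(B')-\sigma(B'')$. The next lemma
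is Paradan's decomposition. We prove it by moving the reference point, as in \cite{SV}.

\begin{lemma}\label{dec}
Assume that disjoint nonempty sets have different slopes. Then, for every integer point
$\xi\in L$,
$$
\sum_{w\in\Z^E_{>0},\ \partial w=\xi}f(w)=\sum_\pi\Sigma_\pi(f;\xi),
$$
where $\pi$ runs over partitions of $V$ into blocks, ordered by increasing slope, and each
block $B$ is equipped with $\eta^B$.
\end{lemma}

\begin{proof}
We first show that the right hand side does not depend on $\eta$. It can change only on a
hyperplane $\sigma(B')=\sigma(B'')$ with $B'$, $B''$ disjoint. Different unordered pairs
give different hyperplanes, so it suffices to cross one of them at a time. This affects
only the partitions having $B=B'\sqcup B''$ as a block, and those having both $B'$ and
$B''$ as blocks. In the latter, $B'$ and $B''$ are consecutive and change places.

If $B'$ or $B''$ is not a block, nothing changes, by the first claim of Lemma~\ref{jump}.
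If both are blocks but $B$ is not, no edge joins them, and their order is irrelevant.
Suppose that all three sets are blocks. Fix the other blocks and the weights $u_e$ of the
edges between blocks that do not lie inside $B$. On the side $\sigma(B')>\sigma(B'')$, the
variables of $G[B]$ are acted on by $\Sigma^{\eta^+}_{G[B]}+\Sigma_{(B'',B')}$. On the
other side they are acted on by $\Sigma^{\eta^-}_{G[B]}+\Sigma_{(B',B'')}$. These two
operators agree by Lemma~\ref{jump}.

Since $G$ has no directed cycles, we may now choose $\eta$ so that $\eta_v/\rho_v$
increases along every edge. In a block $B$ with at least two vertices, the vertex $v$ of
least slope has $\eta^B_v<0$, and no edge of $G[B]$ enters it. Hence there are no
$\eta^B$-positive trees. Only the partition into singletons survives, and it gives the
left hand side.
\end{proof}

\begin{corollary}\label{closed}
If $\eta\in L$ is generic and $\xi$ is an integer point in the closure of its cell, then
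the left hand side in Lemma~\ref{dec} equals $\Sigma^\eta_G(f;\xi)$.
\end{corollary}

\begin{proof}
Perturb $\eta$ within its cell so that Lemma~\ref{dec} applies. If $\pi$ has more than one
block, then its first block has negative slope, so $\xi_{B_1}\le0$. But any $u$ in
\eqref{block} would give $\xi_{B_1}=(\partial u)_{B_1}>0$. Thus only $\pi=(V)$ contributes.
\end{proof}

\subsection{Chamber polynomials and cutting of graphs}
For a $\rho$-graph $G$, put
$$
\xi^G(x)_v=x_{I_v}-k(x)\rho_v,\qquad
f_{G,x}(w)=\prod_ew_e\cdot\gl_{G*}\prod_v\DR_{g_v}(x(I_v),w^v).
$$
The function $f_{G,x}(w)$ is a polynomial in $(x,w)$, and the flow condition reads
$\partial w=\xi^G(x)$. Let $I_B$ be the set of legs at the vertices of $B$. For $B$ proper
and nonempty, $\xi^G(x)_B=\delta_{I_B,\rho_B}(x)$, so $\xi^G$ maps each chamber into a
cell. By Corollary~\ref{closed}, the polynomial
\begin{equation}\label{P}
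P^\rho_y(x)=\sum_G\frac1{|\Aut G|}\,\Sigma_G^{\xi^G(y)}\big(f_{G,x};\xi^G(x)\big)
\end{equation}
equals $H^\rho(x)$ at all integral points in the closure of the chamber of $y$.

Fix an ordered partition $\pi=(S_1,\dots,S_l)$ of $[1,s]$, and a decomposition of $[1,n]$
into possibly empty sets $J_1,\dots,J_l$. Let $y\in\R^n$ be such that $(y(J_j),0)$ lies on
no resonance for the type $\rho(S_j)$ whenever $|S_j|>1$. Consider the $\rho$-graphs $G$ in
which each $S_j$ is a block carrying the legs $J_j$. Equip this block with the vector
\begin{equation}\label{eta}
\eta^j_v=y_{I_v}-\rho_v\,y_{J_j}/\rho_{S_j},\qquad v\in S_j.
\end{equation}

\begin{lemma}\label{cut}
For integral $x$, the sum of $\Sigma_\pi(f_{G,x};\xi^G(x))/|\Aut G|$ over these graphs
equals
$$
\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_w\prod_ew_e\cdot\gl_{\Gamma*}
\prod_{j=1}^lP^{\rho(S_j)}_{y(J_j),0}(x(J_j),w^j).
$$
Here $\Gamma$ runs over $(\rho_{S_1},\dots,\rho_{S_l})$-graphs with the sets of legs
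$J_1,\dots,J_l$, and $w$ runs over positive flows on $\Gamma$.
\end{lemma}

\begin{proof}
Contracting the blocks of $G$ gives such a graph $\Gamma$. Cutting the edges between blocks
gives $\rho(S_j)$-graphs $G_j$, whose legs are the legs and half-edges of $\Gamma$ at $j$.
For fixed $\Gamma$, the graphs $G$ are the orbits of $\Aut\Gamma$ on the tuples
$(G_1,\dots,G_l)$, and the stabilizer has order $|\Aut G|/\prod_j|\Aut G_j|$. Hence summation
over $G$ with weight $1/|\Aut G|$ is the same as summation over $\Gamma$ and the tuples with
weight $1/(|\Aut\Gamma|\prod_j|\Aut G_j|)$.

The substitution $w_e=\tau_eu_e$ identifies the vectors $u$ in \eqref{block} with the positive
flows on $\Gamma$. The sign $\prod\tau_e$ turns the factor $\prod u_e$ of $f_{G,x}$ into
$\prod w_e$. For either value of $\tau_e$, the half-edge in the earlier block carries the
argument $-w_e$, and the other half carries $w_e$. The remaining factors of $f_{G,x}$ therefore
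give $\gl_{\Gamma*}\prod_jf_{G_j,(x(J_j),w^j)}$. Finally, the restriction of
$\xi^G(x)-\partial u$ to $S_j$ is $\xi^{G_j}(x(J_j),w^j)$, and $\eta^j=\xi^{G_j}(y(J_j),0)$. It
remains to sum over each $G_j$ using \eqref{P}.
\end{proof}

\subsection{Proofs of Theorems~\ref{t1}--\ref{t5}}

\begin{proof}[Proof of Theorem~\ref{t1}]
Existence is given by \eqref{P}. Uniqueness holds because the integral points of a chamber are
Zariski dense.

The terms of $f_{G,x}(w)$ have degrees in $(x,w)$ that are at most $|E|+2\sum g_v$ and have the
same parity as this number. Moreover, $|E|+2\sum g_v+h^1(G)=2g+s-1$. In Lemma~\ref{em}, each edge
of $D$ lowers $h^1$ by one, and $Z_u$ removes an odd power of $u_e$, because $\zeta$ vanishes at
negative even integers. So each edge of $D$ lowers the degree by a positive even number. This
proves the claims on degrees. It also shows that
\begin{equation}\label{top}
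\wt P^\rho_y(x)=\sum_G\frac1{|\Aut G|}\,\wt\Sigma_G^{\xi^G(y)}\big(\wt f_{G,x};\xi^G(x)\big),
\end{equation}
where $\wt f$ is obtained from $f$ by replacing each $\DR$ with $\wt\DR$.

The point $x=0$ lies in the closure of every chamber, and for $s>1$ it admits no positive flows.
Hence the constant term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The point $(y(I),0)$ has leak $y_I/a=k(y)$. Its resonance forms take the values
$\delta_{J,b}(y)$ with $J\subseteq I$ and $0<b<a$. These are nonzero, since $(J,b)$ is neither
$(I,a)$ nor $(\bar I,r-a)$. The same applies to $(y(\bar I),0)$, so both reference points lie in
chambers.

Fix a $\rho$-graph $G$. Let $\mathcal S$ be the family of sets $S$ with $I_S=I$ and $\rho_S=a$.
The point $\xi^G(y)$ lies exactly on the hyperplanes $\eta_S=0$, $S\in\mathcal S$. By the
previous paragraph, its restrictions to $S$ and $\bar S$ are generic. They are the vectors
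\eqref{eta}.

Take points $y^+\in C$ and $y^-\in C'$ close to $y$. Join $\xi^G(y^-)$ to $\xi^G(y^+)$ by a
segment, and perturb it so that it meets these hyperplanes one at a time. Each of them is crossed
once, in the direction of increasing $\eta_S$. At the crossing, the restrictions to $S$ and
$\bar S$ lie in the same cells as those of $\xi^G(y)$. Since $\xi^G(x)_S=\delta(x)>0$, the term
$\Sigma_{(\bar S,S)}$ in Lemma~\ref{jump} vanishes. So the term of $G$ in \eqref{P} changes by
$$
\frac1{|\Aut G|}\sum_S\Sigma_{(S,\bar S)}\big(f_{G,x};\xi^G(x)\big),
$$
where the sum is over those $S\in\mathcal S$ for which $S$ and $\bar S$ are blocks. Sum over $G$
and apply Lemma~\ref{cut} with $l=2$. The graph $\Gamma$ has two vertices joined by $p$ edges, so
$|\Aut\Gamma|=p!$, and we get the required formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
A classical chamber $C$ lies in the closure of the chamber $C^+$ obtained by moving its points
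slightly in the direction $(1,\dots,1)$. On $C^+$, the form $\delta_{J,b}$ is negative for
$J=\varnothing$, positive for $J=[1,n]$, and otherwise has the sign that $x_J$ has on $C$. By
Theorem~\ref{t1}, $P^\rho_C$ is the restriction of $P^\rho_{C^+}$ to $k=0$.

Choose $v\in\R^n$ with $k(v)=0$ and $v_I=1$. For small $\varepsilon>0$, the segment
$$
y+\varepsilon\big((1,\dots,1)+tv\big),\qquad -n\le t\le n,
$$
joins $(C')^+$ to $C^+$. It meets only the resonances $\delta_{I,a}=0$, $a\in[1,r-1]$, each once,
at distinct points $y^{(a)}$. Since $k(x)=0$, we have $\delta_{I,a}(x)=x_I>0$ for every $a$. So we
can add the formulas of Theorem~\ref{t2} for all these crossings.

It remains to identify the reference points. At $(y^{(a)}(I),0)$, consider the resonance form of a
set whose intersection with $I$ is $J$. Its value is $y^{(a)}_J-b\,k(y^{(a)})$, where $0<b<a$. This
is negative for $J=\varnothing$, positive for $J=I$, and otherwise has the sign of $y_J$. These are
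exactly the signs on $C_1^+$, where $C_1$ is the classical chamber of $y^I$. The same argument
applies to $\bar I$, since $y^{(a)}_{\bar I}=(r-a)k(y^{(a)})$ and $k(y^{(a)})>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Apply Lemma~\ref{dec} to each $\rho$-graph $G$ in \eqref{def}, with
$$
\eta_v=y_{I_v}+\varepsilon\rho_v\theta_v,
$$
where $\theta_1<\dots<\theta_s$ are linearly independent over $\Q$ and $\varepsilon>0$ is small. At
$\varepsilon=0$, two disjoint sets have equal slopes only if both carry no legs, because the $y_i$
are linearly independent. The numbers $\theta_v$ break these ties, so the lemma applies.

Suppose that a block $B$ carries no legs and has at least two vertices. Its smallest vertex $v$ has
$\eta^B_v<0$, and no edge of $G[B]$ enters $v$. So partitions containing $B$ contribute zero.

If $B$ carries a leg, then $\eta^B$ tends to the vector \eqref{eta} as $\varepsilon\to0$. By linear
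independence, $(y(I_B),0)$ lies on no resonance. Hence this vector is generic and may replace
$\eta^B$.

For the surviving partitions, ordering by slope is expressed by conditions (i) and (ii). The theorem
now follows from Lemma~\ref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
The point $(y,0)$ has the same leak as $y$ and lies on no resonance. Substitute \eqref{top} into the
right hand side of the theorem. We get a sum over $\rho$-graphs $G'$ with $m$ additional pairs of legs.
Let $m_v$ be the number of pairs attached entirely to $v$, and let $m_{vv'}$ be the number of pairs
split between vertices $v<v'$. For fixed values of these numbers, the additional legs can be placed in
$$
\frac{m!\,\prod_{v<v'}2^{m_{vv'}}}{\prod_vm_v!\,\prod_{v<v'}m_{vv'}!}
$$
ways. All placements contribute equally, because $Z_u[u\varphi(u)]=Z_u[u\varphi(-u)]$ for every
polynomial $\varphi$. We may therefore use one placement, in which each split pair has $-u_i$ at its
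smaller vertex, and give it the weight
$$
\frac1{|\Aut G'|\prod_{v<v'}m_{vv'}!}\cdot\prod_v\frac1{2^{m_v}m_v!}.
$$

Turn each split pair into an edge. Remove the other pairs and raise the genus of each $v$ by $m_v$.
This gives a $\rho$-graph $G$ of genus $g$, with a set $D$ of new edges such that $G\setminus D$ is
connected. The first factor of the weight equals $1/|\Aut G|$ times the number of sets of edges of $G$
with the multiplicities $m_{vv'}$. The vector $\xi^{G'}$ at the given arguments is
$\xi^G(x)-\partial u$, where $u=(u_e)_{e\in D}$, and its reference vector is $\xi^G(y)$.

By \eqref{bmp}, summation over $m_v$ with the second factor of the weight replaces $\wt\DR$ at $v$ by
$\DR_{g_v}$. The right hand side of the theorem thus equals
$$
\sum_G\frac1{|\Aut G|}\sum_DZ_u\,\wt\Sigma^{\xi^G(y)}_{G\setminus D}
\big(f_{G,x}(u,\cdot);\xi^G(x)-\partial u\big).
$$
By Lemma~\ref{em} and \eqref{P}, this is $P^\rho_y(x)$.
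\end{proof}

\begin{remark}
The proofs of Theorems~\ref{t2}--\ref{t4} use only that the vertex classes are polynomial and
equivariant. These theorems remain true if $\DR_g$ in \eqref{def} is replaced by any other family of
classes with these two properties.
\end{remark}

\end{document}
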